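\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks=true]{hyperref}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bL{\mathbb{L}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\pa{\partial}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{thms}{Theorem}[section]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{rmks}{Remark}[section]
\newtheorem{rmk}{Remark}[subsection]

\title[Semi-quasihomogeneous hypersurfaces]{An elementary proof of the monodromy conjecture for semi-quasihomogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blanco, Budur and van der Veer that semi-quasihomogeneous hypersurface singularities satisfy the strong monodromy conjecture, orders of poles included. The tools are Taylor's formula, Euler's identity, and the Koszul relations between partial derivatives.
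\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\bC[x_0,\ldots,x_n]$ be nonconstant. According to the strong monodromy conjecture, every pole of the motivic zeta function $Z^{mot}_f(s)$ is a root of the $b$-function $b_f(s)$, of multiplicity at least the order of the pole. The local version asks the same of $Z^{mot}_{f,p}(s)$ and $b_{f,p}(s)$ at a zero $p$ of $f$. This note gives an elementary proof of the following result of Blanco, Budur and van der Veer \cite[Theorem 1.1]{BBV}:

\begin{thms}\label{thmA}
If $\{f=0\}$ has a semi-quasihomogeneous singularity at $p$, then $f$ satisfies the local strong monodromy conjecture at $p$. If all singularities of $\{f=0\}$ are semi-quasihomogeneous, then $f$ also satisfies the global one.
\end{thms}

The terminology is as follows. Give the variables weights $w_0,\ldots,w_n\in\bZ_{>0}$ and put $|w|=w_0+\ldots+w_n$. Degrees and homogeneity always refer to these weights. Let $\cO=\bC\{x_0,\ldots,x_n\}$, and let $\cO_{>c}$ be the ideal of series involving only monomials of degree $>c$. We call $f\in\cO$ {\it semi-weighted homogeneous of initial degree $d$} if $f=f_d+f_{>d}$, where $f_{>d}\in\cO_{>d}$ and $f_d$ is homogeneous of degree $d$ with an isolated singularity at the origin. By homogeneity, the last condition means that
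\begin{equation}\label{eqIso}
\{a\in\bC^{n+1}\mid \pa_0f_d(a)=\ldots=\pa_nf_d(a)=0\}=\{0\}.
\end{equation}
In particular no $\pa_if_d$ is constant, so $w_i<d$ for all $i$. A hypersurface singularity is {\it semi-quasihomogeneous} if it has such an equation in some analytic coordinates. Multiplication by a unit preserves this form, so the choice of equation is immaterial.

Theorem \ref{thmA} is obtained by matching the next two statements.

\begin{thms}\label{thmZ}
Let $f\in\cO$ be semi-weighted homogeneous of initial degree $d$. Then
$$
(1-\bL^{-(s+1)})\,(1-\bL^{-(ds+|w|)})\,Z^{mot}_{f,0}(s)
$$
is a polynomial in $\bL^{-s}$. If $f$ is a polynomial and $\{f=0\}$ is singular only at the origin, the same is true with $Z^{mot}_f(s)$ in place of $Z^{mot}_{f,0}(s)$.
\end{thms}

\begin{thms}\label{thmB}
Let $f\in\cO$ be semi-weighted homogeneous of initial degree $d$. Then $b_{f,0}(s)$ is divisible by $(s+1)(s+|w|/d)$.
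\end{thms}

Both statements are known. For irreducible $f_d$, Theorem \ref{thmZ} is \cite[Theorem 1.2]{BBV}. It is proved there by showing that a weighted blowup is an embedded $\mathbb{Q}$-resolution and applying a formula from \cite{LMVV}, which rests on motivic integration over quotient singularities. Reducible plane curves are treated separately. Theorem \ref{thmB} is derived in \cite{BBV} and its erratum from the $V$-filtration on the Brieskorn lattice or, alternatively, from the constancy of the minimal exponent in $\mu$-constant deformations.

We use none of these results. For Theorem \ref{thmZ} we sort the jets $\gamma$ by the single rational number $\min_i(\ord\gamma_i)/w_i$. Once it is fixed, the equations on $\gamma$ are triangular, and one reads off the closed formula (\ref{eqZ}). For Theorem \ref{thmB} we reduce the functional equation modulo derivatives and terms of positive degree. The one outside fact needed is that the relations of a regular sequence are the Koszul relations. Neither reducible $f_d$ nor the case $|w|=d$ of a double pole needs separate treatment.

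Counting jets is an established method in this subject. Sorting by orders and leading coefficients is how one handles Newton nondegenerate polynomials \cite{DH, Gu}. When all weights equal $1$, our strata and their triangular equations appear in work of de Lorenzo Poza and Huang \cite{LH}. J.~Sebag proved the motivic monodromy conjecture for isolated weighted homogeneous singularities by computing jet schemes. We know his work only through the accounts in \cite[\S 1]{BBV} and \cite[\S 1.3]{NY}, and claim no priority for an explicit formula. The $p$-adic analogue of Theorem \ref{thmZ} is due to Z\'u\~niga-Galindo \cite{ZG}, who iterates the stationary phase formula. Nguyen and Yasuda \cite{NY} allow characters in the weighted homogeneous case, using $\mathbb{Q}$-resolutions.

The proof of Theorem \ref{thmB} follows the outline of an argument of M.~Saito reproduced in the erratum to \cite{BBV}. The difference is that we filter by degrees from the start, so that no $V$-filtration has to be constructed or identified. The nonvanishing this requires is proved by lowering the order of a pole, in the manner of Griffiths \cite{Gr}.

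\begin{rmks}
The hypothesis on the singular locus in the global statements is implicit in \cite{BBV}, and some such hypothesis is needed. For example, $y^2-x^3(1-x)^5$ has initial part $y^2-x^3$, but its singularity at $(1,0)$ gives the global zeta function the pole $-\frac{7}{10}$. The variants in \cite{BBV} twisted by a differential form are not considered here.
\end{rmks}

\section{Motivic zeta functions}

\subsection{Jets and poles}\label{subJets}
Let $\bL=[\bA^1]$, $\cM=K_0(Var_\bC)[\bL^{-1}]$, and write $T$ for the formal variable $\bL^{-s}$. An {\it $m$-jet} is a tuple $\gamma=(\gamma_0,\ldots,\gamma_n)$ of linear combinations of $1,t,\ldots,t^m$. For a polynomial $f$, let $\cX_m$ be the variety of $m$-jets with $\ord_tf(\gamma)=m$. The motivic zeta function of Denef and Loeser is
$$
Z^{mot}_f(s)=\sum_{m\ge1}[\cX_m]\,\bL^{-(n+1)(m+1)}\,T^m\ \in\ \cM[[T]].
$$
Its expression in terms of an embedded resolution, see \cite{DL}, is taken as the definition in \cite{BBV}.

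The local zeta function $Z^{mot}_{f,p}(s)$ is defined in the same way using only the jets with $\gamma(0)=p$, and it makes sense for any analytic germ $f$ at $p$. It does not depend on the analytic coordinates, because a coordinate change acts on the $m$-jets at $p$ by a polynomial automorphism.

We say that the {\it poles of $Z\in\cM[[T]]$ are bounded by} $b(s)\in\bC[s]$ if there are finitely many pairs of positive integers $(N_j,\nu_j)$ such that
$$
Z\cdot\prod_j(1-\bL^{-\nu_j}T^{N_j})\in\cM[T]\qquad\text{and}\qquad \prod_j(s+\nu_j/N_j)\ \text{ divides }\ b(s).
$$
The strong monodromy conjecture asserts that the poles of the zeta function are bounded by the $b$-function. Series with poles bounded by a given $b(s)$ are closed under addition. Indeed, if $\nu/N=\nu'/N'$, then $1-\bL^{-\nu}T^N$ and $1-\bL^{-\nu'}T^{N'}$ both divide $1-\bL^{-\nu N'}T^{NN'}$.

\subsection{Proof of Theorem \ref{thmZ}}\label{subZ}
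Define the {\it weighted order} of a nonzero jet $\gamma$ at the origin to be $\min_i(\ord_t\gamma_i)/w_i$. It lies in the discrete set $R=\bigcup_i\frac{1}{w_i}\bZ_{>0}$. For $\rho\in R$ put
$$
A_\rho=\{a\in\bC^{n+1}\setminus\{0\}\mid a_i=0\text{ whenever }\rho w_i\notin\bZ\},\qquad \sigma(\rho)=\sum_{i=0}^n(\lfloor\rho w_i\rfloor+1),
$$
and split $A_\rho$ into $U_\rho=A_\rho\cap\{f_d\ne0\}$ and $V_\rho=A_\rho\cap\{f_d=0\}$. A monomial that is nonzero at a point of $A_\rho$ involves only variables with $\rho w_i\in\bZ$. Hence for $a\in A_\rho$,
\begin{equation}\label{eqInt}
f_d(a)\neq0\ \Longrightarrow\ \rho d\in\bZ,\qquad\qquad \pa_if_d(a)\ne0\ \Longrightarrow\ \rho(d-w_i)\in\bZ.
\end{equation}

A jet of weighted order $\rho$ has $\ord_tf(\gamma)\ge\rho d$. So we fix $\rho\in R$ and an integer $m\ge\rho d$, and compute the class of the set $\cX_{m,\rho}$ of $m$-jets at the origin with weighted order $\rho$ and $\ord_tf(\gamma)=m$.

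The $m$-jets of weighted order $\rho$ are those of the form
$$
\gamma_i=t^{\rho w_i}u_i,\qquad u_i=a_i+\sum_{r>0}a_{i,r}t^r,\qquad a=(a_0,\ldots,a_n)\in A_\rho.
$$
Here $r$ is rational, $a_{i,r}$ is a free coordinate if $\rho w_i+r$ is an integer $\le m$, and $a_{i,r}=0$ otherwise. Since $\rho w_i<m$, these jets form the variety $A_\rho\times\bA^D$ with $D=(n+1)(m+1)-\sigma(\rho)$. Write $f=\sum_{l\ge d}f_l$ as a sum of homogeneous parts. Then
$$
f(\gamma)=t^{\rho d}\Big(f_d(u)+\sum_{l>d}t^{\rho(l-d)}f_l(u)\Big)=t^{\rho d}\Big(f_d(a)+\sum_{r>0}F_rt^r\Big),
$$
where, by Taylor's formula and because $\rho>0$,
\begin{equation}\label{eqTri}
F_r=\sum_{i=0}^n\pa_if_d(a)\,a_{i,r}+\big(\text{a polynomial in $a$ and the $a_{j,r'}$ with $r'<r$}\big).
\end{equation}

If $m=\rho d$, this gives $\cX_{m,\rho}=U_\rho\times\bA^D$.

Otherwise $m=\lfloor\rho d\rfloor+k$ with $k\ge1$. Let $r_1<\ldots<r_k$ be the numbers $r>0$ for which $\rho d+r$ is an integer $\le m$. Only integral powers of $t$ occur in $f(\gamma)$, so $\cX_{m,\rho}$ is defined by
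$$
a\in V_\rho,\qquad F_{r_1}=\ldots=F_{r_{k-1}}=0,\qquad F_{r_k}\ne0.
$$
By (\ref{eqIso}) we can partition $V_\rho$ into locally closed pieces according to the first index $i$ with $\pa_if_d(a)\neq0$. Take a nonempty piece $V$ and its index $i$. By (\ref{eqInt}), $\rho(d-w_i)$ is a positive integer. Thus each $\rho w_i+r_j$ is an integer $\le m$, that is, $a_{i,r_1},\ldots,a_{i,r_k}$ are among the free coordinates. By (\ref{eqTri}), replacing them by $F_{r_1},\ldots,F_{r_k}$ is a triangular substitution whose diagonal entries equal the unit $\pa_if_d(a)$. It is therefore an automorphism of $V\times\bA^D$. Adding up over the pieces, we get
$$
[\cX_{m,\rho}]=[V_\rho]\,(\bL-1)\,\bL^{D-k}.
$$

We now sum over $m$. Since $U_\rho$ is empty unless $\rho d\in\bZ$, the jets of weighted order $\rho$ contribute to $Z^{mot}_{f,0}(s)$ the series
$$
\bL^{-\sigma(\rho)}\,T^{\lfloor\rho d\rfloor}\big([U_\rho]+[V_\rho]\,G\big),\qquad G=\sum_{k\ge1}(\bL-1)\bL^{-k}T^k=\frac{(\bL-1)\bL^{-1}T}{1-\bL^{-1}T}.
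$$
Replacing $\rho$ by $\rho+1$ leaves $U_\rho$ and $V_\rho$ unchanged and multiplies this series by $\bL^{-|w|}T^d$. Hence
\begin{equation}\label{eqZ}
Z^{mot}_{f,0}(s)=\frac{1}{1-\bL^{-|w|}T^d}\ \sum_{\rho\in R,\ \rho\le1}\bL^{-\sigma(\rho)}\,T^{\lfloor\rho d\rfloor}\big([U_\rho]+[V_\rho]\,G\big).
\end{equation}
The sum is finite, which proves the local statement.

For the global one, let $f$ be any polynomial such that $\{f=0\}$ has a finite set $\Sigma$ of singular points, and put $S=\{f=0\}\setminus\Sigma$. For jets with $\gamma(0)=a\in S$, formula (\ref{eqTri}) holds with $\rho=0$ and with $f$ in place of $f_d$. Some $\pa_if(a)$ is nonzero, so the same substitution gives
\begin{equation}\label{eqGlob}
Z^{mot}_f(s)=\bL^{-(n+1)}[S]\,G+\sum_{p\in\Sigma}Z^{mot}_{f,p}(s).
\end{equation}
Taking $\Sigma=\{0\}$ completes the proof. \hfill$\Box$

\begin{rmk}
For $f=y^2-x^3$ with weights $(2,3)$, the sum in (\ref{eqZ}) runs over $\rho=\frac13,\frac12,\frac23,1$ and gives
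$$
Z^{mot}_{f,0}(s)=\frac{\bL-1}{1-\bL^{-5}T^6}\Big(\bL^{-3}T^2+\bL^{-4}T^3+\bL^{-5}T^4+\bL^{-7}T^6(\bL+G)\Big).
$$
This specializes to the familiar topological zeta function $\frac{1}{6s+5}\big(4+\frac{1}{s+1}\big)$ of the cusp.
\end{rmk}

\section{Bernstein-Sato polynomials}

\subsection{$b$-functions}\label{subB}
Let $\cD=\cO\langle\pa_0,\ldots,\pa_n\rangle$, and let $f\in\cO$ be nonzero with $f(0)=0$. The local $b$-function $b_{f,0}(s)$ is the monic generator of the ideal of all $b(s)\in\bC[s]$ for which
\begin{equation}\label{eqb}
b(s)f^s=Pf^{s+1}\qquad\text{with some }P\in\cD[s].
\end{equation}
It does not depend on the analytic coordinates. Setting $s=-1$ in (\ref{eqb}) gives $b(-1)/f\in\cO$, so $s+1$ divides $b_{f,0}(s)$.

For a nonconstant polynomial $f$, the global $b$-function $b_f(s)$ is defined using operators with polynomial coefficients. It is divisible by $s+1$ for the same reason. It is also divisible by every $b_{f,p}(s)$, since a global equation (\ref{eqb}) is in particular a local one.

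\subsection{Semi-weighted homogeneous germs}\label{subW}
Let $f\in\cO$ be semi-weighted homogeneous of initial degree $d$. In the $\cD[s]$-module $\bC(s)\otimes_\bC\cO[f^{-1}]f^s$ consider the elements
$$
e_{-1}=\frac{f^{s+1}}{s+1},\qquad e_0=f^s,\qquad e_k=s(s-1)\cdots(s-k+1)f^{s-k}\quad(k\ge1).
$$
(These are the elements $(-\pa_t)^k\delta$ of the usual graph construction, cf.\ \cite{Mal, Sa}.) They are linearly independent over $\cO$, because $\frac{1}{s+1},1,s,s(s-1),\ldots$ are linearly independent over $\bC$. For $h\in\cO$ and $k\ge-1$ one has
\begin{equation}\label{eqAct}
\pa_i(he_k)=(\pa_ih)\,e_k+h(\pa_if)\,e_{k+1},\qquad s\,he_k=kh\,e_k+hf\,e_{k+1}.
\end{equation}
So $B=\bigoplus_{k\ge-1}\cO e_k$ is a $\cD[s]$-module. We give $e_k$ the degree $-kd$, and accordingly set
$$
B_{>c}=\bigoplus_{k\ge-1}\cO_{>c+kd}\,e_k.
$$
By (\ref{eqAct}), each $B_{>c}$ is an $\cO[s]$-submodule and $\pa_iB_{>w_i}\subset B_{>0}$. Note that $e_{-1}\in B_{>0}$ and $e_0\notin B_{>0}$. We will work modulo the $\bC[s]$-submodule
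$$
W=B_{>0}+\pa_0B+\ldots+\pa_nB.
$$

By (\ref{eqIso}), the $\pa_if_d$ form a system of parameters of the regular local ring $\cO$. They are thus a regular sequence, and their first Koszul homology vanishes \cite[Theorems 17.4 and 16.5]{Mat}. Explicitly, for $h_0,\ldots,h_n\in\cO$,
\begin{equation}\label{eqKos}
\sum_ih_i\,\pa_if_d=0\quad\Longrightarrow\quad h_i=\sum_jg_{ij}\,\pa_jf_d\ \text{ for some }g_{ij}=-g_{ji}\in\cO.
\end{equation}

\begin{lem}\label{lemW}
The element $e_0$ does not belong to $W$.
\end{lem}

\begin{proof}
Suppose that there are $m_0,\ldots,m_n\in B$ with
\begin{equation}\label{eqRel}
e_0\equiv\sum_i\pa_im_i\pmod{B_{>0}}.
\end{equation}
This remains true if we truncate each $m_i$ by deleting its terms in $B_{>w_i}$. After truncation, $m_i$ is a finite linear combination of terms $x^\beta e_k$ with
$$
r:=kd+w_i-\deg x^\beta\ge0.
$$
Since $w_i<d$, this forces $k\ge0$. Call $(k,r)\in\bZ_{\ge0}^2$ the {\it type} of the term, and order types lexicographically. This is a well-ordering. The $m_i$ are not all zero, as $e_0\notin B_{>0}$. Among all truncated solutions of (\ref{eqRel}), choose one for which the largest type $(k,r)$ that occurs is as small as possible.

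Then no $m_i$ involves $e_l$ with $l>k$, and the coefficient of $e_k$ in $m_i$ is a homogeneous polynomial $h_i$ of degree $kd+w_i-r$, possibly zero, plus terms of higher degree. By (\ref{eqAct}), the coefficient of $e_{k+1}$ in $\sum_i\pa_im_i$ is $\sum_ih_i\,\pa_if_d$, homogeneous of degree $(k+1)d-r$, plus terms of higher degree. Since $k+1\ne0$, this coefficient lies in $\cO_{>(k+1)d}$ by (\ref{eqRel}). Therefore $\sum_ih_i\,\pa_if_d=0$.

Choose $g_{ij}$ as in (\ref{eqKos}). Passing to homogeneous parts, we may take $g_{ij}$ homogeneous of degree $(k-1)d+w_i+w_j-r$. Put
$$
m_i'=m_i-\sum_j\pa_j(g_{ij}e_{k-1})=(m_i-h_ie_k)-\sum_jg_{ij}(\pa_jf_{>d})\,e_k-\sum_j(\pa_jg_{ij})\,e_{k-1}.
$$
As $g_{ij}$ is skew-symmetric, $\sum_i\pa_im_i'=\sum_i\pa_im_i$, so the $m_i'$ also solve (\ref{eqRel}). They involve no $e_l$ with $l>k$, and the coefficient of $e_k$ in $m'_i$ lies in $\cO_{>kd+w_i-r}$. So after truncation all their terms have type smaller than $(k,r)$. This contradicts the choice of the $m_i$.
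\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Write $b_{f,0}(s)=(s+1)\tilde b(s)$ and take $P$ as in (\ref{eqb}). Moving derivatives to the left, write $P=Q+\sum_i\pa_iP_i$ with $Q\in\cO[s]$ and $P_i\in\cD[s]$. Dividing (\ref{eqb}) by $s+1$ gives
$$
\tilde b(s)\,e_0=Qe_{-1}+\sum_i\pa_i(P_ie_{-1})\ \in\ W.
$$
On the other hand, (\ref{eqAct}) gives
$$
(ds+|w|)\,e_0=\sum_iw_i\,\pa_i(x_ie_0)+\Big(d\cdot f-\sum_iw_ix_i\,\pa_if\Big)e_1\ \in\ W,
$$
because the coefficient in parentheses lies in $\cO_{>d}$ by Euler's identity for $f_d$. Since $W$ is a $\bC[s]$-module, division of $\tilde b(s)$ by $ds+|w|$ shows that $\tilde b(-|w|/d)\,e_0\in W$. By Lemma \ref{lemW}, $\tilde b(-|w|/d)=0$. \hfill$\Box$

\begin{rmk}
The proofs of Theorems \ref{thmZ} and \ref{thmB} apply unchanged over any field $K$ of characteristic zero, with $\cO=K[[x_0,\ldots,x_n]]$ and with (\ref{eqIso}) assumed over an algebraic closure of $K$.
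\end{rmk}

\subsection{Proof of Theorem \ref{thmA}}
Let $p$ be a semi-quasihomogeneous singular point of $\{f=0\}$. Choose analytic coordinates at $p$ in which $f$ is semi-weighted homogeneous. This changes neither $Z^{mot}_{f,p}(s)$ nor $b_{f,p}(s)$. By Theorem \ref{thmZ}, the poles of $Z^{mot}_{f,p}(s)$ are bounded by $(s+1)(s+|w|/d)$. By Theorem \ref{thmB}, this polynomial divides $b_{f,p}(s)$. This is the local assertion.

If all singular points are semi-quasihomogeneous, then they are isolated, hence finite in number, and (\ref{eqGlob}) applies. The poles of each summand there are bounded by $s+1$ or by some $b_{f,p}(s)$, and so by $b_f(s)$, see \ref{subB}. By \ref{subJets}, the same holds for their sum $Z^{mot}_f(s)$. \hfill$\Box$

\end{document}
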